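\documentclass[12pt]{amsart}
\usepackage{hyperref,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WFH}{WF_{\it h}}
\DeclareMathOperator{\Del}{Del}
\DeclareMathOperator{\Lat}{Lat}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RR}{\mathcal R}
\newcommand{\Fh}{\mathcal F_h}
\newcommand{\UU}{\mathcal U}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\Ndir}{N_{\rm dir}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm d}
\renewcommand{\i}{\mathrm i}

\title{The Radon transform with the least number of angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

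\begin{document}

\begin{abstract}
We consider the Radon transform in $\R^n$, $n\ge2$, known for finitely many
directions, in the semiclassical regime. For arbitrary directions and weights,
we locate the aliasing artifacts of the filtered backprojection and characterize
their absence. We find the exact asymptotic number of directions needed, by any
method, to recover a function with wave front set in a given open set. We also
determine for which convex regions the filtered backprojection attains that
number.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The goal of this work is to find how many projections are needed to invert the
Radon transform $\RR f(\omega,p)$, and where to take them. Each projection is
known for all $p$, while the direction $\omega$ runs over a finite set that we
are free to choose. The function $f$ is concentrated in a region $U$, its
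frequencies are smaller than $B/h$, and we let $h\to0$.

Our starting point is a result of Stefanov \cite[Theorems~4.1 and 4.2]{S22}. It
concerns $m$ equally spaced angles in the plane and the \emph{direct method},
in which the angular integral of the filtered backprojection is replaced by a
Riemann sum. The artifacts are then copies of the singularities of $f$,
displaced by explicit canonical maps. If $U$ is a disk of radius $R$ and $hm$
is a constant greater than $RB$, no artifact falls in $U$, and the wave front
set of the error is known exactly. In section~\ref{sec_direct} we allow any
dimension, any directions, any weights and any $U$, and we replace that
sufficient condition by a necessary and sufficient one.

This leaves the question of whether other angles, or a better algorithm, would
do with fewer data. Our main result, Theorem~\ref{thm_main}, answers it. The
least number of directions is
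\begin{equation}\label{intro}
m\sim\frac12\Big(\frac{B}{2\pi h}\Big)^{n-1}\int_{S^{n-1}}
\sup_p \RR 1_U(\omega,p)\,\d\omega ,
\end{equation}
so what counts in each direction is the largest cross-section of $U$. With a
smaller constant there is always a ghost, that is, a function of norm one in
the class whose measured projections all vanish. With the constant in
\eqref{intro}, suitably placed directions allow a linear and uniformly stable
recovery with an $O(h^\infty)$ error. No convexity, connectedness or boundary
regularity is assumed. In fact, the theorem holds for an arbitrary bounded open
subset of the phase space. For an ellipse with axes in the ratio $10:1$,
\eqref{intro} is less than a quarter of the number required in \cite{S22}.

In section~\ref{sec_cost} we compare the direct method with \eqref{intro},
allowing complex weights. In the plane we find its least number of angles for
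every $U$. For convex $U$, it attains \eqref{intro} always when $n=2$, only for
special shapes when $n=3$, and never when $n\ge4$. For an ellipsoid in $\R^3$
and positive weights, it needs exactly $2\sqrt3/\pi$ times more directions.

Two points remain open when $n\ge3$. The cost of the direct method is found
exactly only in the cases listed in section~\ref{sec_cost}; otherwise we have
two-sided bounds. Also, our ghosts are Schwartz functions, negligible outside
$U$, and we can make them compactly supported with exactly vanishing data only
for $n=2$; see Remark~\ref{rem_supp}.

For a ball, \eqref{intro} is the classical count of Logan \cite{Logan} and
Louis \cite{Louis}; see also \cite[Ch.~III]{Natterer}. Adapting the angular
step to the shape of the field of view is a known design rule in radial
imaging, due to Larson, Gurney and Nishimura \cite{LGN}, among others. It
underlies our upper bound for the direct method. The semiclassical approach to
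sampling comes from \cite{S20}, which also gives a Weyl type lower bound for the
number of point samples in a stable recovery; see also \cite{MS}. Aliasing from
jumps, with equally spaced views, is analyzed by Katsevich \cite{Kats}. Our lower
bound is a dimension count in the spirit of Landau \cite{Landau}. Our upper
bound needs sampling sets that work for all spectra of a given measure. Such
sets were discovered by Olevskii and Ulanovskii \cite{OU}, and we use those of
Matei and Meyer \cite{MM}. Linear programming bounds for cubature are
classical, see Yudin \cite{Yudin}. Huang \cite{Huang} recently obtained packing
bounds and a tiling classification for sampling and cubature of polynomials with
positive weights. The positive weight part of section~\ref{sec_cost} is a
microlocal counterpart of those results; we need an additional argument for
weights that change sign. That section also uses two recent preprints,
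\cite{KLM} and \cite{OpenAI}. Sections \ref{sec_direct} and \ref{sec_main} do
not depend on them.

\section{Preliminaries}
\subsection{The inversion formula}
Let $n\ge2$, $d=n-1$, and let $S$ be the unit sphere in $\R^n$. We identify
$T^*_\omega S$ with the hyperplane $\omega^\perp$. (When $n=2$, $\xi^\perp$
also denotes the vector $\xi$ rotated by $\pi/2$.) Let $\RR f(\omega,p)$ be the
integral of $f$ over $\{x\cdot\omega=p\}$, and put $\Fh f(\xi)=\hat f(\xi/h)$.
The Fourier slice theorem reads
\begin{equation}\label{slice}
\int e^{-\i\tau p/h}\RR f(\omega,p)\,\d p=\Fh f(\tau\omega).
\end{equation}
For a complex measure $\nu$ on $S$, set
\begin{equation}\label{fnu}
f_\nu(x)=(2\pi h)^{-n}\int_0^\infty\!\!\int_S e^{\i r x\cdot\omega/h}\,
\Fh f(r\omega)\,\d\nu(\omega)\,r^d\,\d r .
\end{equation}
If $\nu$ is even, then $f_\nu(x)=\int\mathcal H\RR f(\omega,x\cdot\omega)\,
\d\nu(\omega)$ with $\mathcal H=\frac12(2\pi)^{-d}|D_p|^d$. For
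$\nu=\d\omega$ this is the filtered backprojection, and $f_\nu=f$.

\subsection{Finite sets of directions}
The parameter $h>0$ runs over a fixed set accumulating at $0$. For each $h$ we
have an even set $\Omega_h\subset S$ of $2m$ points, and the data are the
projections $\RR f(\omega,\cdot)$, $\omega\in\Omega_h$. The direct method
returns $f_\mu$, where
\[
\mu=\sum_{\omega_j\in\Omega_h}w_j\delta_{\omega_j}
\]
is an even measure. Its error is $f_\mu-f=f_\nu$ with $\nu=\mu-\d\omega$. Our
only standing assumption on a family of measures is that its total variation
is bounded by a power of $1/h$. The limited angle problem of \cite{S22}, with
a smooth even cutoff $\psi$, corresponds to $\psi\nu$ in place of $\nu$.

\subsection{The class of functions}
The definition of the wave front set $\WFH$ and the rules (A1)--(A4) that we
use for it are in the appendix. A tempered family $f=f_h\in\mathcal S(\R^n)$ is
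\emph{localized} if $f=a(x,hD)f+O_{\mathcal S}(h^\infty)$ for some
$a\in C_0^\infty(\R^{2n})$. Then $\WFH(f)$ is compact. For a bounded open set
$\UU\subset T^*\R^n$, let $\LL(\UU)$ be the space of localized $f$ with
$\WFH(f)\subset\UU$. The band limited functions of \cite{S22} are the localized
ones supported in a fixed compact set, and every localized function is of that
kind modulo $O_{\mathcal S}(h^\infty)$. The main example is
\begin{equation}\label{prod}
\UU=U\times\{|\xi|<B\},\qquad U\subset\R^n\text{ bounded, open and nonempty}.
\end{equation}

\subsection{Charts and cutoffs on the sphere}\label{sec_charts}
Let $W_i$, $1\le i\le n$, be the set of $\omega\in S$ whose $i$-th coordinate
exceeds the moduli of all the others. The sets $\pm W_i$ are disjoint and their
closures cover $S$. On the hemisphere containing $W_i$ we fix a chart in which
$\d\omega$ is the Lebesgue measure. (If $\d\omega=J(y)\,\d y$ in the gnomonic
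chart, replace $y_1$ by $\int_0^{y_1}J\,\d y_1$.) On the opposite hemisphere we
use the antipodal chart. The induced maps $\omega^\perp\to\R^d$ are linear and
preserve volume. Cubes and lattices on $S$ always refer to these charts.

Mollifying the indicator of $W_i$ by a zonal kernel at the scale $h^{1/2}$, we
get $\chi_i\ge0$, supported within $O(h^{1/2})$ of $W_i$, with
\[
\sum_i\big(\chi_i(\omega)+\chi_i(-\omega)\big)=1,\qquad
|\partial^\alpha\chi_i|\le C_\alpha h^{-|\alpha|/2}.
\]
Divide the $i$-th chart into half-open cubes of side $h^{1/4}$, and let $\QQ_i$
consist of those within distance $h^{1/4}$ of $W_i$. For every bounded, even
and measurable $\rho\ge0$,
\begin{equation}\label{riem}
\sum_i\sum_{Q\in\QQ_i}|Q|\inf_Q\rho\le\frac12\int_S\rho\,\d\omega+o(1).
\end{equation}

\section{The direct method with arbitrary angles}\label{sec_direct}
\subsection{The location of the artifacts}
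In the polar coordinates $\xi=r\omega$, the covector with components
$(-p,\eta)$ equals $-p\omega+\eta/r$. Thus (A1) gives, for $r>0$,
\begin{equation}\label{polar}
(r,\omega;-p,\eta)\in\WFH(\Fh u)\iff(p\omega-\eta/r,\,r\omega)\in\WFH(u).
\end{equation}
By \eqref{fnu}, $\Fh f_\nu=(1\otimes\nu)\Fh f$ for $r>0$. Testing with product
cutoffs, we see that
\[
\WFH(1\otimes\nu)=\{(r,\omega;0,\eta):(\omega,\eta)\in\WFH(\nu)\}.
\]
This leads to the relation
\[
C_\nu(y,\xi)=\big\{(y-\eta/|\xi|,\xi):(\xi/|\xi|,\eta)\in\WFH(\nu)\big\},
\qquad\xi\ne0.
\]

\begin{theorem}\label{thm_WF}
Let $f$ be localized and let $\nu$ be any family of measures on $S$.

(a) $\WFH(f_\nu)\setminus0\subset C_\nu(\WFH(f)\setminus0)$.

(b) No smaller relation has this property. If
$\Fh f=\beta(\xi)e^{-\i y\cdot\xi/h}$ with
$\beta\in C_0^\infty(\R^n\setminus0)$, then
$C_\nu(y,\xi)\subset\WFH(f_\nu)$ whenever $\beta(\xi)\ne0$.

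(c) Let $\xi\ne0$ and $\omega=\xi/|\xi|$. Suppose that $x=y-\eta/|\xi|$ for
exactly one pair $y,\eta$ with $(y,\xi)\in\WFH(f)$ and
$(\omega,\eta)\in\WFH(\nu)$. Suppose also that
$(\omega,\eta)\notin\WFH(\nu-ae^{\i\phi/h})$ for some smooth $a$ and real
$\phi$, independent of $h$, with $a(\omega)\ne0$ and $\d\phi(\omega)=\eta$.
Then $(x,\xi)\in\WFH(f_\nu)$.
\end{theorem}

\begin{proof}
Part (a) is the product rule (A2) for $(1\otimes\nu)\Fh f$, read through
\eqref{polar}. Next, multiplication by $ae^{\i\phi/h}$ shifts the wave front set
exactly by $\d\phi$ wherever $a\ne0$; apply (A2) and (A4) to this factor and to
its reciprocal. With the factor $\beta e^{-\i y\cdot\xi/h}$, this gives (b).

For (c), write $\nu=\nu_0+\nu_1$ with $\nu_0=ae^{\i\phi/h}$. The same remark
shows that $(x,\xi)\in\WFH(f_{\nu_0})$. Over $\omega$, the set $\WFH(\nu_1)$
lies in $\WFH(\nu)$ and omits $\eta$. By (a) and the uniqueness assumption,
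$(x,\xi)\notin\WFH(f_{\nu_1})$.
\end{proof}

\subsection{A criterion for the absence of aliasing}
Let $\UU$ be as in \eqref{prod}, and put
\[
\NN=\big\{(\omega,\,r(y-x)):\ 0<r<B,\ x,y\in U,\ y-x\perp\omega\big\}\subset T^*S.
\]
This set is open and contains the zero section. Its fibers $\NN_\omega$ are
symmetric about $0$.

\begin{theorem}\label{thm_crit}
We have $f_\nu=O(h^\infty)$ in $C^\infty(U)$ for all $f\in\LL(\UU)$ if and only
if $\WFH(\nu)\cap\NN=\emptyset$.
\end{theorem}

\begin{proof}
Let $(\omega,r(y-x))\in\WFH(\nu)\cap\NN$. Take $f$ as in
Theorem~\ref{thm_WF}(b), with $\beta$ supported in $0<|\xi|<B$ and
$\beta(r\omega)\ne0$. Then $f\in\LL(\UU)$ and $(x,r\omega)\in\WFH(f_\nu)$, so
$f_\nu$ is not negligible near $x$.

Conversely, let $\WFH(\nu)\cap\NN=\emptyset$. Since $f\mapsto f_\nu$ preserves
negligible functions, we may assume that $\supp f\subset U$. Choose $c>0$ with
$\{|\eta|\le c\}\subset\NN$. Let $\beta\in C_0^\infty$ be radial, equal to $1$
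near $0$, and supported in $|\xi|<c/\operatorname{diam}U$.

Put $f'=(1-\beta(hD))f$. Then $f'_\nu$ has bounded frequencies, and its Fourier
transform vanishes near $0$. By Theorem~\ref{thm_WF}(a), it has no wave front
set over $U$, so it is negligible there.

The remaining part is
\[
(\beta(hD)f)_\nu(x)=(2\pi h)^{-n}\int_0^\infty\!\!\int
\big\langle\nu,e^{\i r(x-y)\cdot\omega/h}\big\rangle f(y)\beta(r)r^d\,\d y\,\d r .
\]
For any choice of $z=z(h)$ with $|z|\le c$, the wave front set of
$\omega^\alpha e^{\i z\cdot\omega/h}$ lies in $\{|\eta|\le c\}$. By (A2), its
pairing with $\nu$ is $O(h^\infty)$. Choosing the worst $z$ for each $h$ shows
that this is uniform in $z$. Hence the integral and its derivatives are
$O(h^\infty)$ for $x\in U$.
\end{proof}

\subsection{Smoothly spaced angles in the plane}
Let $n=2$ and $\omega=(\cos\varphi,\sin\varphi)$. Let $D_U(\varphi)$ be the
supremum of $|y-x|$ over $x,y\in U$ with $y-x\perp\omega$. Then $\NN_\omega$ is
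the interval $|\eta|<BD_U(\varphi)$.

Take a smooth $\Theta$ with $\Theta'>0$ and $\Theta(\varphi+\pi)-\Theta(\varphi)$
constant, and let $hm$ equal that constant. Define the angles and the weights by
$\Theta(\varphi_j)=jh$ and $w_j=h/\Theta'(\varphi_j)$. Poisson summation gives
$\mu=\sum_{k\in\Z}e^{2\pi\i k\Theta/h}\,\d\varphi$. By non-stationary phase,
$\WFH(\mu-\d\omega)$ is the union of the curves $\eta=2\pi k\Theta'(\varphi)$,
$k\ne0$, and near each of them only one term of the series matters. Therefore
$C_{\mu-\d\omega}$ is the union over $k\ne0$ of the maps
\[
C_k(x,\xi)=\big(x+2\pi k\,\Theta'(\arg\xi)\,\xi^\perp/|\xi|^2,\ \xi\big).
\]

\begin{corollary}\label{cor_smooth}
For $\UU$ as in \eqref{prod}, the following are equivalent:

(i) $2\pi\Theta'(\varphi)\ge BD_U(\varphi)$ for all $\varphi$;

(ii) $f_\mu=f+O(h^\infty)$ in $C^\infty(U)$ for all $f\in\LL(\UU)$;

(iii) $\WFH(f_\mu-f)\setminus0=\bigcup_{k\ne0}C_k(\WFH(f)\setminus0)$ for all
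$f\in\LL(\UU)$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm_crit} shows that (i) and (ii) are equivalent. Under (i), an
orbit $\{C_k(x,\xi)\}_{k\in\Z}$ meets $\UU$ at most once, so (iii) follows from
Theorem~\ref{thm_WF}(a),(c).

If (i) fails, there is $(y,\xi_0)\in\UU$, $\xi_0\ne0$, with
$C_{-1}(y,\xi_0)\in\UU$. Take a localized $g$ with $\WFH(g)=\{(y,\xi_0)\}$ and
$\Fh g=0$ near $0$. Define $f$ by $\Fh f=(1-e^{2\pi\i\Theta(\arg\xi)/h})\Fh g$.
Then $\WFH(f)$ consists of these two points, and $f_\mu=0$. In (iii), the left
side is now bounded and the right side is not.
\end{proof}

\begin{remark}
With $\Theta=\varphi/s$ and $U$ a disk of radius $R$, condition (i) is
$s\le\pi/RB$. We recover \cite[Theorem~4.2]{S22}, and we see that its hypothesis
is necessary for each of its parts (b) and (c). The cutoff $\psi$ is included
because $\WFH(\psi\nu)\subset\WFH(\nu)$ and, away from $\xi=0$, it can be moved
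from $\nu$ to $f$.
\end{remark}

\section{The least number of angles, any method}\label{sec_main}
\subsection{The critical density}
Let now $\UU\subset T^*\R^n$ be any bounded open set. Projections in different
directions share the variable $p$ and its dual variable $\tau$, so we can
localize in both before interpolating in $\omega$. The angular frequencies
that survive form the set
\[
\UU(\omega,p,\tau)=\big\{-\tau(x-p\omega):\ x\cdot\omega=p,\
(x,\tau\omega)\in\UU\big\}\subset\omega^\perp .
\]
We use the same notation for subsets of $\UU$. Put
\begin{equation}\label{rho}
\rho(\omega)=(2\pi)^{-d}\sup_{p,\tau\in\R}|\UU(\omega,p,\tau)|,\qquad
N=\frac12\int_S\rho\,\d\omega .
\end{equation}
The function $\rho$ is bounded, even and lower semicontinuous. In the case
\eqref{prod}, $Nh^{-d}$ is the right side of \eqref{intro}.

A \emph{ghost} is a family $f\in\LL(\UU)$ such that $\RR f(\omega,\cdot)=0$ for
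all $\omega\in\Omega_h$, and $\|f\|_{L^2}=1$ along a sequence $h\to0$. It has
the same data as the zero function, so no method, linear or not, can recover
both.

\begin{theorem}\label{thm_main}
Let $\UU\subset T^*\R^n$ be bounded and open.

(a) If $\liminf h^dm<N$, then there is a ghost, wherever the directions are
placed. If $n=2$, it can be chosen with support in a compact set independent of
$h$.

(b) There are sets $\Omega_h$ with $h^dm\to N$ and the following property. For
every compact $\KK\subset\UU$ there are linear operators
$T_h:\ell^2(\Omega_h;L^2(\R))\to L^2(\R^n)$, bounded uniformly for small $h$,
such that
\[
\big\|T_h\big(\RR f|_{\Omega_h\times\R}\big)-f\big\|_{L^2}=O(h^\infty)
\]
for every localized $f$ with $\WFH(f)\subset\KK$.
\end{theorem}

\subsection{Construction of the ghosts}
We begin with a dimension count.

\begin{lemma}\label{lem_count}
Let $Q\subset\R^d$ be an open cube, let $E\subset\R^d$ be bounded and open, and
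let $0\le q<(2\pi)^{-d}|Q||E|$. For small $h$ there is a space
$V_h\subset C_0^\infty(Q)$ of dimension greater than $qh^{-d}$ with this
property: every family $Y\in V_h$ with $\|Y\|_{L^2}=1$ is supported in a fixed
compact subset of $Q$, has bounded frequencies, and satisfies
$\WFH(Y)\subset Q\times E$.
\end{lemma}

\begin{proof}
Choose a closed cube $Q'\subset Q$ of side $t$ and a finite union of closed
cubes $E'\subset E$ with $q<(2\pi)^{-d}|Q'||E'|$. Let $\chi\in C_0^\infty(Q)$
equal $1$ on $Q'$. Let $V_h$ consist of the functions
$Y=\chi(y)\sum c_ke^{\i k\cdot y}$, summed over $k\in(2\pi/t)\Z^d$ with
$hk\in E'$. Then $\dim V_h\sim|Q'||E'|(2\pi h)^{-d}$ and
$\|Y\|^2\ge|Q'|\sum|c_k|^2$. Finally, $\Fh Y(\eta)=\sum c_k\hat\chi(\eta/h-k)$
is $O(h^\infty\langle\eta\rangle^{-\infty})$ outside every neighborhood of $E'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}(a)]
Pass to a sequence of $h$ along which $h^d\sum_{\omega\in\Omega_h}\delta_\omega$
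converges weakly to a measure $\sigma$ with $\sigma(S)<\int\rho$. For all other
$h$ we take $f=0$. By Lebesgue's differentiation theorem, there is $\omega_0$
at which
\[
\sigma'(\omega_0):=\lim\sigma(\overline Q)/|Q|<\rho(\omega_0),
\]
the limit being over cubes centered at $\omega_0$ and shrinking to it. Choose
$p_0$, $\tau_0$ and an open set $E$, with closure in $\UU(\omega_0,p_0,\tau_0)$,
such that $\sigma'(\omega_0)<(2\pi)^{-d}|E|$. Then $\tau_0\ne0$, and since
$\sigma$ is even we may assume $\tau_0>0$. For a small enough $Q$, we have
$E\subset\UU(\omega,p_0,\tau_0)$ for all $\omega\in Q$, and
\[
\limsup h^d\#(\Omega_h\cap Q)\le\sigma(\overline Q)<(2\pi)^{-d}|Q||E|.
\]
By Lemma~\ref{lem_count}, some $Y\in V_h$ of norm one vanishes on
$\Omega_h\cap Q$. Extended by zero, it vanishes on all of $\Omega_h$.

Fix $\beta\in C_0^\infty(\R)$ with $\hat\beta(0)\ne0$. For an integer
$0\le M\le C/h$, put
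\begin{equation}\label{b}
b(r)=e^{-\i p_0r/h}\,\hat\beta\Big(\frac{r-\tau_0}{\sqrt h}\Big)
\sin^M\frac{\pi r}{2\tau_0}.
\end{equation}
The last two factors are bounded uniformly in the strip
$|\operatorname{Im}r|\le\sqrt h$, so their $k$-th derivatives on $\R$ are
$O(h^{-k/2})$. Also, $b=O(h^\infty\langle r\rangle^{-\infty})$ on $\R$ away from
$\tau_0$, and $\|b\|_{L^2}\ge ch^{1/4}$. By (A4),
$\WFH(b)\subset\{(\tau_0,-p_0)\}$. Let $\chi\in C_0^\infty(0,\infty)$ equal $1$
near $\tau_0$, and define $f_0$ by
\[
\Fh f_0(r\omega)=\chi(r)b(r)Y(\omega),\qquad r>0.
\]
Then $f_0$ is localized. By \eqref{polar}, its wave front set consists of points
$(p_0\omega-\eta/\tau_0,\tau_0\omega)$ with $(\omega,\eta)\in Q\times E$, and
these lie in $\UU$. Since $\Omega_h$ is even, $\Fh f_0$ vanishes on the lines
$\R\omega$, $\omega\in\Omega_h$. By \eqref{slice}, $f_0/\|f_0\|$ is a ghost.
So far one can take $M=0$.

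Let now $n=2$. We first replace $Y$ by a trigonometric polynomial. Let $\Pi$
truncate Fourier series at the order $C/h$, with $C$ so large that
$\Pi Y=Y+O(h^\infty)$ uniformly. This time choose $Y\in V_h$ of norm one so that
$\Pi Y$ vanishes on $\Omega_h\cap Q$; the number of linear conditions is the
same. If $Q$ is the arc $|\varphi-\varphi_0|<a$, put
\[
z=\frac{1-\cos(\varphi-\varphi_0)}{1-\cos a}\in[0,z_*].
\]
Then $Q=\{z<1\}$, and $z\le\lambda_0<1$ on $\supp Y$. Fix
$\lambda_0<\lambda_1<\lambda_2<1$.

Let $Z(z)=\prod(1-z/z_j)$, where the $z_j\ge1$ correspond to the points of
$\Omega_h\setminus Q$. There are $O(1/h)$ of them, so $|Z|^{\pm1}\le e^{C/h}$ in
the complex disk $|z|\le\lambda_2$. Let $P$ be the Taylor polynomial of $1/Z$ of
degree $\lceil C_1/h\rceil$. For $C_1$ large, Cauchy's estimates give
\[
|ZP-1|\le e^{-1/h}\ \text{ on }[0,\lambda_1],\qquad
|ZP|\le e^{C_2/h}\ \text{ on }[0,z_*].
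\]
Let $X$ be the Bernstein polynomial on $[0,z_*]$, of degree $\lceil C_3/h\rceil$,
of the indicator of $[0,(\lambda_0+\lambda_1)/2]$. It takes values in $[0,1]$.
For $C_3$ large, Hoeffding's inequality shows that it is within
$e^{-(C_2+1)/h}$ of $1$ on $[0,\lambda_0]$ and of $0$ on $[\lambda_1,z_*]$. Thus
$|ZPX|\le2$ on the circle, and $ZPX=1+O(h^\infty)$ on $\supp Y$. Consequently,
$Y^\sharp=ZPX\cdot\Pi Y$ is a trigonometric polynomial of some degree
$M=O(1/h)$, it vanishes on $\Omega_h$, and $Y^\sharp=Y+O(h^\infty)$ uniformly.

Use this $M$ in \eqref{b}, and define $f$ by
\[
\Fh f(r\omega)=b(r)Y^\sharp(\omega)+b(-r)Y^\sharp(-\omega).
\]
The data of $f$ vanish. A term $e^{\i k\varphi}$ of $Y^\sharp$ contributes
\[
(\xi_1\pm\i\xi_2)^{|k|}\,\frac{b(r)+(-1)^kb(-r)}{r^{|k|}}
\]
to $\Fh f$. The fraction is an even entire function of $r$, because $b$ vanishes
at $0$ to order $M\ge|k|$. It is bounded by $C(h)e^{A|\operatorname{Im}r|/h}$,
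with $A$ independent of $h$. By the Paley--Wiener theorem,
$\supp f\subset\{|x|\le A\}$. Finally,
$\Fh f-\Fh f_0=O(h^\infty\langle\xi\rangle^{-\infty})$, so $f-f_0=O(h^\infty)$ in
all Sobolev norms. Hence $f/\|f\|$ is a ghost as well.
\end{proof}

\subsection{Recovery at the critical density}
Fix a lattice of covolume $1$ in $\R^d\times\R$ whose projections to the two
factors are injective and have dense images. Let $\Lambda_\theta\subset\R^d$ be
the projection of the lattice points with last coordinate in $[0,\theta)$.
These sets increase with $\theta$, are uniformly discrete, and have uniform
density $\theta$.

The theorem of Matei and Meyer \cite{MM}, see also \cite[Theorem~M]{GL}, states
the following. If $E\subset\R^d$ is compact and $|E|<(2\pi)^d\theta$, then
$\|u\|_{L^2}^2\le C\sum_{y\in\Lambda_\theta}|u(y)|^2$ for all $u\in L^2$ with
$\supp\hat u\subset E$. After rescaling, we get linear operators
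$I_h:\ell^2(h\Lambda_\theta)\to L^2(\R^d)$ with
\begin{equation}\label{interp}
\|I_h\|\le Ch^{d/2},\qquad I_h(u|_{h\Lambda_\theta})=u
\quad\text{if }\supp\Fh u\subset E.
\end{equation}
The sampling set does not depend on $E$. This is essential, since one set of
directions has to serve all $p$ and $\tau$.

\begin{proof}[Proof of Theorem~\ref{thm_main}(b)]
For $Q\in\QQ_i$, put $\theta(Q)=\inf_Q\rho$. Let $\Omega_h$ consist of the
points of all the sets $Q\cap h\Lambda_{\theta(Q)}$, and of their antipodes. We
have $h^d\#(Q\cap h\Lambda_\theta)=(\theta+o(1))|Q|$ uniformly in $Q$. By
monotonicity, this is also uniform for bounded $\theta$. Then \eqref{riem} gives
$\limsup h^dm\le N$. Once $T_h$ is constructed there can be no ghosts, and (a)
gives $h^dm\to N$.

Let $G(\omega,\tau)=\Fh f(\tau\omega)$. By \eqref{slice}, $G(\omega,\cdot)$ is
known for $\omega\in\Omega_h$. It is negligible for large $|\tau|$, and by (A1)
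and (A3),
\begin{equation}\label{WFG}
\WFH(G)\subset\{(\omega,\tau;\eta,-p):\eta\in\KK(\omega,p,\tau)\}.
\end{equation}
The right side is compact, and the inclusion holds at $\tau=0$ as well. Since
$G(-\omega,-\tau)=G(\omega,\tau)$, it is enough to recover each $\chi_iG$.

If $\KK(\omega,p,\tau)$ is nonempty, its measure is less than
$(2\pi)^d\rho(\omega)$. For $\tau\ne0$, this is because it is a compact subset of
the bounded open set $\UU(\omega,p,\tau)$. For $\tau=0$, it is the single point
$0$; then $\UU$ meets the zero section and $\rho>0$ everywhere. By compactness and
the semicontinuity of $\rho$, every $(\omega,p,\tau)$ with
$\omega\in\overline{W_i}$ has a neighborhood $O$ of one of two kinds. Either the
sets $\KK(\cdot)$ are empty on $O$, or there are $\theta$ and a compact $E$ with
$|E|<(2\pi)^d\theta$ such that
\[
\rho>\theta\quad\text{and}\quad\KK(\cdot)\subset\operatorname{int}E
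\qquad\text{on }O .
\]
Take finite partitions of unity near $\overline{W_i}$ and on large intervals in
$\tau$ and $p$. Make them so fine that each product
$\phi(\omega)a(\tau)\beta(p)$ is supported in one such $O$. Modulo
$O(h^\infty)$, $\chi_iG$ is the sum of the functions
\[
v=\chi_i(\omega)\phi(\omega)a(\tau)\beta(-hD_\tau)G .
\]
Those corresponding to the first kind are negligible, and we discard them.

For the others, \eqref{WFG}, (A1), (A2) and (A4) show that the $\eta$
components of $\WFH(v)$ lie in $\operatorname{int}E$. Hence $v=v'+v''$, where
$v'=1_E(hD_\omega)v$ and $v''=O(h^\infty)$ in every $H^k(\R^d\times\R)$. By the
Sobolev embedding, the samples of $v''$ on $h\Lambda_\theta$ are $O(h^\infty)$
in $\ell^2(h\Lambda_\theta;L^2(\R))$. Applying \eqref{interp} for each $\tau$, we
get
\[
I_h(v|_{h\Lambda_\theta})=v+O_{L^2}(h^\infty).
\]
The samples on the left can be computed from the data. Indeed, let
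$\omega\in h\Lambda_\theta$ and $\chi_i\phi(\omega)\ne0$. For small $h$, the cube
$Q$ containing $\omega$ belongs to $\QQ_i$ and $\theta(Q)\ge\theta$. Thus
$\omega\in\Omega_h$, and $v(\omega,\cdot)$ is obtained from $G(\omega,\cdot)$ by
a uniformly bounded operator.

Restrict the interpolants to the chart domains, and add them and their images
under $(\omega,\tau)\mapsto(-\omega,-\tau)$. We obtain a function $\tilde G$,
linear in the data and supported in $|\tau|\le C$, with
$\tilde G=G+O_{L^2}(h^\infty)$ and
\[
\|\tilde G\|^2\le Ch^d\sum_{\omega\in\Omega_h}\|G(\omega,\cdot)\|^2
=2\pi Ch^{n}\sum_{\omega\in\Omega_h}\|\RR f(\omega,\cdot)\|^2 .
\]
The same formulas and the same bound apply to arbitrary data. Let $T_h$ return
the function whose semiclassical Fourier transform at $r\omega$, $r>0$, is
$\tilde G(\omega,r)$. Both claims follow from Plancherel's formula in polar
coordinates.
\end{proof}

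\begin{remark}
The proof of (a) shows that if there are no ghosts, then every weak limit of
$h^d\sum_{\Omega_h}\delta_\omega$ dominates $\rho\,\d\omega$. Therefore, all
optimal sets of directions have the same limiting distribution, namely
$\rho\,\d\omega$.
\end{remark}

\begin{remark}\label{rem_supp}
In any dimension, a spatial cutoff turns our ghost into a compactly supported
function with $O(h^\infty)$ data. So $N$ is also the threshold for compactly
supported functions and methods that amplify errors at most polynomially in
$1/h$. In the plane, Theorem~\ref{thm_main}(a) needs no such proviso. In the case
\eqref{prod} the ghosts are negligible outside $U$; we do not claim that they
vanish there.
\end{remark}

\subsection{Examples}
Let $\UU$ be as in \eqref{prod}. For a ball of radius $R$, we get
$N=(RB)^d/d!$. For an ellipse with semi-axes $a\ge b$,
\[
N=\frac{Bab}{\operatorname{agm}(a,b)},
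\]
where $\operatorname{agm}$ is the arithmetic-geometric mean. The direct method
with equal spacing and equal weights needs $hm\ge Ba$, by
Corollary~\ref{cor_smooth}, while $N\approx0.235\,Ba$ if $a=10b$. For the annulus
$R_0<|x|<R$, we get $N=B(R^2-R_0^2)^{1/2}$.

\section{The least number of angles, the direct method}\label{sec_cost}
\subsection{Packing bounds}
In this section $\UU$ is as in \eqref{prod}, and either $n=2$ or $U$ is convex.
Then $K_\omega:=\frac12\NN_\omega$ is a symmetric convex set. It is an interval
of length $BD_U$ if $n=2$, and it is $\frac B2(U-U)\cap\omega^\perp$ if $U$ is
convex. Call $\mu$ \emph{alias-free} if $f_\mu=f+O(h^\infty)$ in $C^\infty(U)$
for all $f\in\LL(\UU)$. Let $\Ndir$ be the infimum of $\liminf h^dm$ over all
alias-free $\mu$ with complex weights. Let $N_+$ be the same infimum for
positive weights.

Let $K\subset\R^d$ be bounded, open, convex and symmetric. Denote by $\Lat(K)$
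the least covolume of a lattice with no nonzero points in $2K$. Denote by
$\Del(K)$ the supremum of $\hat F(0)$ over real continuous $F\in L^1$ with
\begin{equation}\label{del}
F(0)=1,\qquad\hat F\ge0,\qquad F\le0\text{ outside }2K.
\end{equation}
Both quantities increase with $K$ and transform like the volume under linear
maps. Since $\NN$ is open, they are lower semicontinuous in $\omega$ when
$K=K_\omega$. We have $|K|\le\Del(K)\le\Lat(K)$, see \cite{CE,KLM}. Finally, let
$c(K)$ be the root in $[0,1)$ of
\[
1+c=\frac{\Del(K)}{|K|}\,(1-c^{1/n})^n .
\]
It is positive exactly when $\Del(K)>|K|$.

\begin{theorem}\label{thm_pack}
With $\gamma=\frac12(2\pi)^{-d}$, we have
\begin{gather*}
\gamma\int_S(1+c(K_\omega))|K_\omega|\,\d\omega\le\Ndir\le N_+,\\
\gamma\int_S\Del(K_\omega)\,\d\omega\le N_+\le\gamma\int_S\Lat(K_\omega)\,\d\omega .
\end{gather*}
There is an alias-free $\mu\ge0$ for which $\limsup h^dm$ does not exceed the
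last expression.
\end{theorem}

\begin{proof}
\emph{The upper bound.} For $Q\in\QQ_i$, choose $\omega_Q\in Q$ so that
$\ell_Q:=\Lat(K_{\omega_Q})$ is within $h$ of its infimum over $Q$. Choose a
lattice $L_Q^*\subset\R^d$ of covolume $\ell_Q$ with no nonzero points in
$\NN_{\omega_Q}$, and let $L_Q=\{y:y\cdot L_Q^*\subset2\pi\Z\}$. The lattices
$L_Q^*$ are uniformly separated and have bounded covolumes. By Mahler's theorem
\cite{Gruber}, they lie in a compact family, so the $L_Q$ have fundamental
domains of bounded diameter. Let $\chi_Q$ be the indicator of $Q$ mollified at
the scale $h^{1/2}$. Define $\mu$ as the sum of
\[
\sum_i\sum_{Q\in\QQ_i}\chi_i\chi_Q\,\frac{(2\pi h)^d}{\ell_Q}
\sum_{y\in hL_Q}\delta_y
\]
and its antipodal image. Each $Q$ contributes at most
$(1+o(1))\ell_Q|Q|(2\pi h)^{-d}$ points, so \eqref{riem} gives the required
bound on $m$.

By Poisson summation, $\mu-\d\omega$ is the sum of the terms
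$\chi_i\chi_Qe^{\i k\cdot y/h}$, $k\in L_Q^*\setminus0$, and of their antipodal
images. Work in the $i$-th chart, and let $\NN$ contain the product of the balls
of radius $2\delta$ about $y_0$ and $\eta_0$. Let $\phi$ be supported within
$\delta$ of $y_0$, and let $|\eta-\eta_0|<\delta$. For small $h$, whenever
$\phi\chi_Q\not\equiv0$, we have $|k-\eta|\ge\delta$ and
\[
|\Fh(\phi\chi_i\chi_Qe^{\i k\cdot y/h})(\eta)|\le C_M\big(h^{1/2}/|k-\eta|\big)^M
\qquad\text{for all }M .
\]
The sum over $k$ and $Q$ is $O(h^\infty)$. Thus $\WFH(\mu-\d\omega)$ misses
$\NN$, and $\mu$ is alias-free by Theorem~\ref{thm_crit}.

\emph{The lower bounds.} Let $\mu$ be alias-free. So is $\operatorname{Re}\mu$,
by Theorem~\ref{thm_crit} and the symmetry of $\NN$. We may therefore assume that
the weights are real. Take a sequence realizing $\liminf h^dm$, which we may
assume finite. Along a subsequence, $h^d$ times the counting measures of the
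directions with positive and with negative weights converge to measures
$\sigma_\pm$. Let $\omega_0$ be a point where both have a derivative, and put
$a_\pm=(2\pi)^d\sigma_\pm'(\omega_0)$. We claim that for $K=K_{\omega_0}$ and
$0<\eps<1$,
\begin{equation}\label{two}
a_+\ge|K|,\qquad
a_+\ge(1-\eps)^d\Del(K)\Big(1-\frac{a_-}{\eps^d|K|}\Big).
\end{equation}
It is enough to prove this for $K=tK_{\omega_0}$ with $t<1$. Then
$\overline Q\times2\overline K\subset\NN$ for all small cubes $Q$ centered at
$\omega_0$. Let $q_\pm$ be the numbers of positive and negative weights in $Q$.

If $a_+<|K|$ and $Q$ is small, Lemma~\ref{lem_count} gives $Y$ of norm one which
vanishes at the points with positive weights and has
$\WFH(Y)\subset Q\times K$. Then $\WFH(|Y|^2)\subset Q\times2K$, and (A2) yields
the contradiction
\[
0\ge\langle\mu,|Y|^2\rangle=1+O(h^\infty).
\]

For the second inequality, we remove the negative weights with a multiplier of
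small bandwidth. Consider the $Q$-periodic trigonometric polynomials whose
frequencies $k$ satisfy $hk\in\eps K$. They form a space of dimension
$M\sim\eps^d|K||Q|(2\pi h)^{-d}$. Let $\{P_l\}$ be an orthonormal basis, in
$L^2(Q)$, of the subspace vanishing at the points of $Q$ with negative weights.
Put
\[
\kappa=\frac{|Q|}{M}\sum_l|P_l|^2 .
\]
The same sum for the whole space equals $1$. Hence
\[
0\le\kappa\le1,\qquad\int_Q(1-\kappa)\le|Q|\,q_-/M,
\]
and the frequencies of $\kappa$ satisfy $hk\in2\eps K$. Take
$\phi\in C_0^\infty(Q)$ with $0\le\phi\le1$, and put $J=\int\phi\kappa$. The
measure $\mu'=\phi\kappa\mu=\sum s_j\delta_{y_j}$ is nonnegative and has at most
$q_+$ atoms. By (A2),
\[
\Fh\mu'=\Fh(\phi\kappa)+O(h^\infty)\quad\text{uniformly on }2(1-\eps)K.
\]
In particular, $\sum s_j=J+O(h^\infty)$.

Let $F$ satisfy \eqref{del} for $(1-\eps)K$. It is positive definite, so
$F\le1$. Then
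\[
\begin{split}
\hat F(0)\Big(\sum_j s_j\Big)^2
&\le q_+\sum_{j,l}s_js_l\hat F\Big(\frac{y_j-y_l}h\Big)
=q_+\int|\Fh\mu'|^2F\,\d\eta\\
&\le q_+\int_{2(1-\eps)K}|\Fh\mu'|^2\,\d\eta
\le q_+\big((2\pi h)^dJ+O(h^\infty)\big).
\end{split}
\]
In the last step we used Plancherel's formula and $(\phi\kappa)^2\le\phi\kappa$.
It follows that $(2\pi h)^dq_+\ge\hat F(0)J-o(1)$; this is trivial when
$J\le h$. Also, $J\ge\int\phi-|Q|q_-/M$. Let $h\to0$, let $\phi$ increase to
$1_Q$, and shrink $Q$. Taking the supremum over $F$, we obtain \eqref{two}.

For positive weights $a_-=0$, and letting $\eps\to0$ gives
$a_+\ge\Del(K_{\omega_0})$. In general, put $K=K_{\omega_0}$ and $c=c(K)$. If
$a_-\ge c|K|$, the first inequality in \eqref{two} gives $a_++a_-\ge(1+c)|K|$.
Otherwise $c>0$, and the second one with $\eps=c^{1/n}$ gives
\[
a_+\ge(1-\eps)^n\Del(K)=(1+c)|K|.
\]
These bounds hold for almost every $\omega_0$, and it remains to integrate them.
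\end{proof}

\subsection{Exact values}
For an interval, $|K|=\Del(K)=\Lat(K)$. For a ball in $\R^d$ with $d=2,8,24$, we
have $\Del(K)=\Lat(K)=|K|/\Delta_d$, where
\[
\Delta_2=\frac{\pi}{2\sqrt3},\qquad\Delta_8=\frac{\pi^4}{384},\qquad
\Delta_{24}=\frac{\pi^{12}}{12!}.
\]
This is the sharpness of the Cohn--Elkies bound \cite{CE}, proved in
\cite{OpenAI}, \cite{Viaz} and \cite{CKMRV}, respectively. If $U$ is convex and
centrally symmetric, its largest sections are the central ones, so
$(2\pi)^d\rho(\omega)=|K_\omega|$. Theorem~\ref{thm_pack} now gives the
following.

\begin{corollary}\label{cor_exact}
(a) If $n=2$, then for every bounded open $U$,
\[
\Ndir=N_+=\frac B{2\pi}\int_0^\pi D_U(\varphi)\,\d\varphi .
\]
(b) If $U$ is an ellipsoid and $n=3,9$ or $25$, then $N_+=N/\Delta_{n-1}$. For a
ball of radius $R$ in $\R^3$, $N=\frac12(RB)^2$ and
$N_+=\frac{\sqrt3}\pi(RB)^2$.
\end{corollary}

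Thus in the plane, the direct method pays for the distance between the extreme
points of a cross-section, while an optimal method pays only for its measure.
For the annulus $R_0<|x|<R$, we get $\Ndir=BR$, however thin the annulus is.

\subsection{Comparison with the optimal method}
We need three facts from convex geometry.
\begin{itemize}
\item A convex body that tiles space by translations is a polytope with
centrally symmetric facets, and it tiles by a lattice (Minkowski, Venkov,
McMullen \cite{McM}). For such $K$, $\Lat(K)=|K|$.
\item If $K$ does not tile by translations, then $\Del(K)>|K|$ \cite{KLM}.
\item A convex body in $\R^n$, $n\ge3$, is a polytope if all its hyperplane
sections through an interior point are polytopes \cite{Klee}.
\end{itemize}

\begin{theorem}\label{thm_class}
Let $U$ be convex. Then $N\le\Ndir$, with equality if and only if every
$K_\omega$ tiles $\omega^\perp$ by translations and
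$|K_\omega|=(2\pi)^d\rho(\omega)$ almost everywhere. In that case $N_+=N$ as
well. In particular:

(a) If $n=2$, then $\Ndir=N$.

(b) If $n=3$ and $U$ is centrally symmetric, then $\Ndir=N$ if and only if all
central sections of $U$ are parallelograms or hexagons. This holds for a cube
and fails for a ball.

(c) If $n\ge4$, then $\Ndir>N$.
\end{theorem}

\begin{proof}
If $A$ is a section of $U$ normal to $\omega$, then
$\frac B2(A-A)\subset K_\omega$. The Brunn--Minkowski inequality gives
$(2\pi)^d\rho(\omega)\le|K_\omega|$, so $N\le\Ndir$ by Theorem~\ref{thm_pack}.
Equality forces $(2\pi)^d\rho(\omega)=|K_\omega|=\Del(K_\omega)$ almost
everywhere. Since $0$ is interior to $U-U$, the section $K_\omega$ depends
continuously on $\omega$, and so do $|K_\omega|$ and $\Del(K_\omega)$. These two
then agree everywhere, and every $K_\omega$ tiles. Conversely, under the stated
conditions, the upper bound in Theorem~\ref{thm_pack} equals $N$.

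Part (a) follows since $D_U$ is the length of the longest chord normal to
$\omega$. Part (b) follows since the symmetric convex tiles of the plane are the
parallelograms and the hexagons.

For (c), suppose that every $K_\omega$ tiles. Then $P=\overline{U-U}$ is a
polytope. Let $F$ be a facet of $P$; it has dimension $d\ge3$. Let $H$ be a
hyperplane in the affine hull of $F$ that separates one vertex $v$ of $F$ from
the others. Together with the origin, $H$ spans some $\omega^\perp$, and $F\cap H$
is a facet of $P\cap\omega^\perp$. So $F\cap H$ must be centrally symmetric. Its
own facets are cut out by the facets of $F$ through $v$. Since $d\ge3$, we can
choose the normal of $H$ outside the planes spanned by pairs of normals of those
facets. Then no two facets of $F\cap H$ are parallel, which is a contradiction.
\end{proof}

\appendix
\section{Semiclassical wave front sets}
We follow \cite{Zworski}. All families are tempered: some fixed weighted Sobolev
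norm is bounded by a power of $1/h$. A point $(x_0,\xi_0)$ is outside $\WFH(u)$
if $\Fh(\phi u)=O(h^\infty)$ near $\xi_0$ for some $\phi\in C_0^\infty$ with
$\phi(x_0)\ne0$. More generally, $\Fh(\phi u)=O(h^\infty)$ on a compact set $E$
whenever $\supp\phi\times E$ misses $\WFH(u)$. We say that $u$ has \emph{bounded
frequencies} if each $\Fh(\phi u)$ is $O(h^\infty\langle\xi\rangle^{-\infty})$
outside some compact set. Such a $u$ is $O(h^\infty)$ in $C^\infty$ on every open
set over which $\WFH(u)$ is empty. The following rules are standard.

\smallskip
(A1) $\WFH(u)$ is a closed, invariantly defined subset of the cotangent bundle.
For $a\in C_0^\infty$, we have $\WFH(a(x,hD)u)\subset\WFH(u)\cap\supp a$, and
likewise for a symbol depending on only some of the variables. The transform
$\Fh$ preserves localized functions, and $(x,\xi)\in\WFH(u)$ if and only if
$(\xi,-x)\in\WFH(\Fh u)$.

\smallskip
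(A2) If $u$ has bounded frequencies, then
\[
\WFH(uv)\subset\{(x,\xi+\eta):(x,\xi)\in\WFH(u),\ (x,\eta)\in\WFH(v)\}.
\]
To see this, write $\Fh(\phi^2uv)$ as a multiple of $\Fh(\phi u)*\Fh(\phi v)$,
with $\phi$ supported close to $x$. If the set on the right misses the zero
section and $u$ is supported in a fixed compact set, a partition of unity gives
$\langle v,u\rangle=O(h^\infty)$.

\smallskip
(A3) If $u$ has bounded frequencies and $\Phi$ is any smooth map, then
$u\circ\Phi$ has bounded frequencies, and
\[
\WFH(u\circ\Phi)\subset\{(z,\d\Phi(z)^T\xi):(\Phi(z),\xi)\in\WFH(u)\}.
\]
This follows by inserting the Fourier inversion formula for $\phi u$ and
integrating by parts in $z$.

\smallskip
(A4) Let $|\partial^\alpha a|\le C_\alpha h^{-|\alpha|/2}$, and let $\phi=\phi_h$
be real and bounded in $C^\infty$. Then $ae^{\i\phi/h}$ has bounded frequencies,
and its wave front set lies in the closure of the union of the graphs of
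$\d\phi_h$. Indeed, away from that set each integration by parts gains $h^{1/2}$.

\end{document}
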